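\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{\textbf{Nondegeneracy and Local Optimality of the Radial Soliton in Potential-free Mean-field Games Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the potential-free ergodic Mean-field Games (MFG) system with Hamiltonian $|p|^{r'}/r'$ and aggregating coupling $-m^\alpha$. Its radial equilibrium comes from the soliton of an $r$-Laplace equation. For every $n\ge2$, every $r>1$ and every Sobolev subcritical $\alpha$, we prove that this equilibrium is nondegenerate and has no unstable symmetry-breaking mode. For quadratic and superquadratic Hamiltonians of any growth, we then show that it is a strict local optimizer of the Gagliardo--Nirenberg inequality which determines the critical mass, with a quantitative remainder, and that the only equilibria near it are its translates. The proof combines an Obata type identity with a Hardy inequality for the stationary probability current. Global optimality is not proved here.
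\end{abstract}

\tableofcontents

\section{Introduction}

When every member of a large population is rewarded for staying near the others, a localized cluster can form although nothing in the environment confines it. Mean-field games \cite{LL,HMC} describe such clusters by a Hamilton--Jacobi equation coupled to a Fokker--Planck equation. The same clusters appear as blow-up profiles in confined problems, so their shape and rigidity govern the whole concentration theory.

\subsection{Potential-free Mean-field Games Systems}

Let $n\ge2$ and $r>1$. We write $\gamma=r'=\frac r{r-1}$ and $H(p)=|p|^\gamma/\gamma$, and consider
\begin{equation}\label{mfg}
\left\{\begin{array}{ll}
-\Delta u+H(\nabla u)-1=-m^\alpha,&x\in\R^n,\\
\Delta m+\nabla\cdot(m\nabla H(\nabla u))=0,&x\in\R^n,
\end{array}\right.
\end{equation}
where $u$ is the value function and $m$ is the population density. Any Hamiltonian $C_H|p|^\gamma$ and any negative ergodic constant reduce to \eqref{mfg} by scaling. Throughout the paper we assume Sobolev subcriticality:
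\begin{equation}\label{sub}
\alpha>0,\qquad \alpha(n-r)<r.
\end{equation}
This includes the mass critical exponent $\alpha=r/n$.

Call $(m,w)$ \emph{admissible} if $0\le m\in L^1\cap L^{1+\alpha}$, $m\not\equiv0$, $w\in L^1$ and $\Delta m=\nabla\cdot w$ in distributions. Integrals without a domain are over $\R^n$. Set
\[
I(m,w)=\frac1r\int m\Big|\frac wm\Big|^r,\qquad
G_\alpha(m,w)=\frac{I(m,w)^{\frac{n\alpha}r}\big(\int m\big)^{1+\alpha-\frac{n\alpha}r}}{\int m^{1+\alpha}},
\]
where $m|w/m|^r$ is $0$ if $(m,w)=(0,0)$ and $+\infty$ if $m=0\neq w$. Ground states are the minimizers of the Gagliardo--Nirenberg quotient $G_\alpha$.

Focusing stationary systems were studied by Cirant \cite{C16}. Cesaroni and Cirant \cite{CC} constructed ground states for $\alpha<r/n$. Cirant, Kong, Wei and Zeng \cite{CKWZ} treated $\alpha=r/n$. They showed that $M^*=((1+\alpha)\inf G_\alpha)^{1/\alpha}$ is the critical mass of the confined problem, and that confined minimizers blow up to a ground state as their mass increases to $M^*$. Kong, Tong and Zeng \cite{KTZ} extended existence to the range \eqref{sub}. These works do not identify the ground state, and its symmetry and uniqueness are raised as open questions in \cite[Section 7]{CKWZ}.

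There is a natural candidate. The equation
\begin{equation}\label{nls}
-r^{r-1}\Delta_rv+v^{r-1}=v^{r(1+\alpha)-1}
\end{equation}
has a positive radial $C^1$ solution with $v'<0$ for $|x|>0$ and $v\to0$ at infinity \cite{GST}. We fix one; uniqueness results are in \cite{Kw,PS,ST}, but we do not need them. By the generalized Hopf--Cole transformation \cite{C15}, the radial functions
\[
m_*=v^r,\qquad u_*'=(-m_*'/m_*)^{r-1}
\]
solve \eqref{mfg}. We call $(u_*,m_*)$ the \emph{soliton}. Its flux is $w=\nabla m_*$.

For $r=2$ the system reduces to a Schr\"odinger equation, where symmetry \cite{GNN}, uniqueness and nondegeneracy \cite{Kw,We} are classical. For $r\ne2$ the reduction fails for nonradial states. The flux $w$ may differ from $\nabla m$ by a divergence-free current, and such currents lower the cost. The second variation at the soliton is therefore smaller than that of \eqref{nls}, and it is nonlocal. In particular, one cannot settle the higher spherical harmonics by the usual comparison with the translation mode.

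Radial solutions of $r$-Laplace type are used for MFG in \cite{LLWW}. Nondegeneracy of a stationary state is a hypothesis of the turnpike theorem in \cite{GKM}. We know of no published result on the nondegeneracy or local optimality of the soliton under nonradial perturbations when $r\neq2$.

\subsection{Main results}

Put
\[
\mathcal L=\Delta-\nabla H(\nabla u_*)\cdot\nabla=m_*^{-1}\nabla\cdot(m_*\nabla\,\cdot\,),\qquad A=\nabla^2H(\nabla u_*).
\]
Linearizing \eqref{mfg} in the direction $(\psi,m_*h)$ gives the case $\kappa=1$ of
\begin{equation}\label{lin}
\mathcal L\psi=\kappa\,\alpha m_*^\alpha h,\qquad \nabla\cdot\big(m_*(\nabla h+A\nabla\psi)\big)=0.
\end{equation}
Solutions with $\kappa<1$ would be directions in which the second variation is negative. Our first result describes the whole range $\kappa\le1$.

\begin{theorem}\label{thm1}
Let $n\ge2$, $r>1$ and $0<\kappa\le1$, and assume \eqref{sub}. Suppose that $\psi\in C^1(\R^n)$ and $h\in C(\R^n)\cap H^1_{\rm loc}(\R^n)$ solve \eqref{lin} in distributions, with $\int m_*(|\nabla\psi|^2+|\nabla h|^2)<\infty$.
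\begin{itemize}
\item[(i).] If $\kappa=1$, then $\psi=a\cdot\nabla u_*+a_0$ and $m_*h=a\cdot\nabla m_*$ for some $a\in\R^n$ and $a_0\in\R$.
\item[(ii).] If $\kappa<1$, then $\psi$ is constant and $h=0$.
\end{itemize}
\end{theorem}

This is the analogue of the Weinstein--Kwong theorem for every power Hamiltonian. For $\gamma\le3$ one identity, \eqref{idII} below, handles all nonradial modes. That identity loses its sign for $\gamma>3$. There the proof uses the power form of the coupling and the bound \eqref{sub} in an essential way.

We next turn to nonlinear consequences for $\gamma\ge2$. Write
\[
\|m\|=\|m\|_{L^1}+\|m\|_{L^\infty},\qquad {\rm d}(m,\tilde m)=\int(m^\alpha-\tilde m^\alpha)(m-\tilde m).
\]

\begin{theorem}\label{thm2}
Let $n\ge2$ and $1<r\le2$, and assume \eqref{sub}. There are $\varepsilon_0,c_0>0$ such that every admissible pair with $\|m-m_*\|\le\varepsilon_0$ satisfies
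\begin{equation}\label{locGN}
G_\alpha(m,w)\ge G_\alpha(m_*,\nabla m_*).
\end{equation}
Equality holds only if $w=\nabla m$ and $m(x)=a\,m_*(b(x-y))$ for some $a,b>0$ and $y\in\R^n$. If in addition $\int m=\int m_*$ and $\int m^{1+\alpha}=\int m_*^{1+\alpha}$, then for some $y\in\R^n$
\begin{equation}\label{stab}
I(m,w)-I(m_*,\nabla m_*)\ge c_0\,{\rm d}\big(m,m_*(\cdot-y)\big).
\end{equation}
\end{theorem}

No closeness is required of $w$ or of $\nabla m$. For $\alpha=r/n$, the Pohozaev identity \cite[Lemma 3.7]{CKWZ} gives $(1+\alpha)G_\alpha(m_*,\nabla m_*)=(\int m_*)^\alpha$. Thus Theorem \ref{thm2} says that near the soliton the critical mass is exactly that of the $r$-Laplace equation, whatever current the players use.

Our last result concerns all equilibria, minimizing or not.

\begin{theorem}\label{thm3}
Under the assumptions of Theorem \ref{thm2} there is $\varepsilon_1>0$ with the following property. If $u\in C^2(\R^n)$ and $m\ge0$ solve \eqref{mfg}, the second equation in distributions, and $\|m-m_*\|\le\varepsilon_1$, then $m=m_*(\cdot-y)$ and $u=u_*(\cdot-y)+{\rm const}$ for some $y\in\R^n$.
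\end{theorem}

These theorems answer the question of \cite{CKWZ} only locally. They do not exclude a nonradial ground state far from the soliton.

Several tools are borrowed. The identity in Lemma \ref{obata} is built on the null Lagrangian ${\rm tr}(\nabla V)^2-(\nabla\cdot V)^2$, which underlies the method of Obata \cite{Ob} and its quasilinear versions \cite{SZ,CFR}. Lemma \ref{bounds}(iii) is an inequality of the type used in \cite{PS,ST}. The step from a spectral gap to \eqref{stab} follows the scheme of \cite{BE,FZ}, and Theorem \ref{thm3} uses the Lasry--Lions identity \cite{LL}. The main new ingredient is the control of the current in Lemma \ref{high}.

Section \ref{s2} establishes the bounds on the soliton. Section \ref{s3} proves Theorem \ref{thm1}, and Section \ref{s4} proves Theorems \ref{thm2} and \ref{thm3}. The letter $C$ denotes positive constants which may vary.

\section{Preliminaries: Structure of the Soliton}\label{s2}

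In Sections \ref{s2} and \ref{s3} we write $m$ for $m_*$. Let $\rho=|x|$ and $t=\log\rho$. A prime denotes $d/d\rho$ and a dot denotes $d/dt$. With $g=u_*'>0$, $f=m^\alpha$ and $H=g^\gamma/\gamma$, the soliton satisfies
\begin{equation}\label{ode}
g'+\frac{n-1}\rho g=H+f-1,\qquad m'=-g^{\gamma-1}m.
\end{equation}
Fix $\delta>0$. If $H>1+\delta$ at a large radius, then $g$ blows up at a finite radius. If $H<1-\delta$ at a large radius, then $g$ becomes negative. Hence, as $\rho\to\infty$,
\begin{equation}\label{infty}
H\to1,\qquad g^{\gamma-1}\to k:=\gamma^{1/r},\qquad m=e^{-(k+o(1))\rho}.
\end{equation}
We introduce
\begin{gather*}
\sigma=\frac g\rho,\qquad s=\rho g^{\gamma-1},\qquad B=-\frac{\dot\sigma}\sigma,\qquad \beta=\frac Bs,\qquad Q=\frac{\alpha f}\sigma,\qquad\omega=\rho^nm\sigma,\\
W=\frac{H+\frac f{1+\alpha}-1}{(n-1)\sigma},\qquad K=1-\frac{n-1}nW(1+\gamma\beta).
\end{gather*}
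Since $s\sigma=\gamma H$, the first equation in \eqref{ode} reads
\begin{equation}\label{alg}
(n-B)\sigma=H+f-1,\qquad\text{that is,}\qquad n\sigma=(1+\gamma\beta)H+f-1.
\end{equation}
We have $\dot m=-sm$ and $\dot g=(1-B)g$. Differentiating the definitions and \eqref{alg} gives
\begin{equation}\label{flow}
\begin{gathered}
\dot s=s\big(\gamma-(\gamma-1)B\big),\qquad \dot\omega=(n-B-s)\omega,\qquad \dot Q=(B-\alpha s)Q,\\
\dot B=s(Q-1+B)-B(n-B),\qquad\dot\beta=Q-n\beta-(1+\gamma\beta)(1-B).
\end{gathered}
\end{equation}
Likewise $\ddt(m\sigma W)=\sigma\dot m$. Since $m\sigma W\to0$ at infinity,
\begin{equation}\label{W}
m\sigma W=\int_\rho^\infty\sigma\,|m'|\,d\rho,\qquad \ddt(\omega W)=\omega(nW-s).
\end{equation}
Letting $\rho\to0$ in the first formula shows $f(0)>1+\alpha$. Hence $\sigma\to(f(0)-1)/n>0$ and $B\to0$ as $\rho\to0$. There $\omega$ is comparable to $\rho^n$ and $s$ to $\rho^\gamma$.

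The following lemma contains the inequalities on the profile that we need.

\begin{lemma}\label{bounds}
On $(0,\infty)$ we have:
\begin{itemize}
\item[(i).] $0<\beta<\alpha/\gamma$;
\item[(ii).] $\frac\gamma{\gamma+\alpha}<W<1$;
\item[(iii).] $K>0$;
\item[(iv).] $\sup B<r$ and $\dot s>0$;
\item[(v).] if $\gamma>3$, then $W>\frac12$ and $0<(\gamma-2)\beta<\frac1{n-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
From \eqref{flow} and $Q=\alpha(n-B-s/\gamma+1/\sigma)$ we obtain
\begin{equation}\label{two}
\ddt(\omega B)=\omega s(Q-1),\qquad
\ddt\Big[\omega\Big(\frac{\alpha s}\gamma-B\Big)\Big]=\omega s\Big(1+\alpha-\frac{n\alpha}r-\frac\alpha\sigma\Big).
\end{equation}
Both differentiated functions tend to zero at $\rho=0$ and at $\rho=\infty$.

Suppose $\{B<0\}$ has a component. There $\dot Q<0$, so the derivative of $\omega B$ changes sign at most once, from positive to negative. As $\omega B$ vanishes at both ends of the component, it cannot be negative inside. Thus $B\ge0$. At a zero of $B$ we would have $Q=1$ and $\frac{d^2}{dt^2}(\omega B)=\omega s\dot Q<0$, which is impossible at a minimum. So $B>0$ and $\sigma$ is strictly decreasing. The last factor in \eqref{two} is then strictly decreasing, and hence $\alpha s/\gamma-B>0$. This proves (i).

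By (i), $\sigma$ decreases and $\sigma m^{-\alpha/\gamma}$ increases. Inserting these facts in \eqref{W} gives (ii). By \eqref{alg},
\[
n\sigma K=\gamma\beta+\frac{\alpha-\gamma\beta}{1+\alpha}f,
\]
so (iii) follows from (i).

Condition \eqref{sub} is equivalent to $\frac\gamma{\gamma+\alpha}>\frac{n-r}{n-1}$. Since $n-B>(n-1)W$ by \eqref{alg}, we get $\sup B<r$. Therefore $\dot s=(\gamma-1)s(r-B)>0$, which proves (iv).

Finally, $\gamma>3$ means $r<\frac32$. Then $W>\frac{n-r}{n-1}>\frac12$, and
\[
(\gamma-2)\beta<\frac{2-r}r\,\alpha<\frac{2-r}{n-r}\le\frac1{n-1}.\qedhere
\]
\end{proof}

\section{Nondegeneracy: the Linearized System}\label{s3}

\subsection{Separation of Variables}

Project a solution of \eqref{lin} onto a spherical harmonic of degree $l$, and put $\Lambda=l(l+n-2)$ and $\mu=\rho^{n-1}m$. The matrix $A$ has the radial eigenvalue $(\gamma-1)g^{\gamma-2}$ and the tangential eigenvalue $g^{\gamma-2}$. The coefficients, still called $\psi$ and $h$, are therefore smooth on $(0,\infty)$ and solve
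\begin{equation}\label{mode}
\left\{\begin{array}{l}
(\mu\psi')'-\Lambda\rho^{-2}\mu\psi=\kappa\alpha f\mu h,\\[1mm]
\big(\mu(h'+(\gamma-1)g^{\gamma-2}\psi')\big)'=\Lambda\rho^{-2}\mu(h+g^{\gamma-2}\psi).
\end{array}\right.
\end{equation}
We shall also use \eqref{mode} for other real values of $\Lambda$. Put
\[
j=\rho\big(h'+(\gamma-1)g^{\gamma-2}\psi'\big),
\]
which measures the radial part of the linearized current.

We recall Perron's theorem \cite[Chapter IV]{Co}. If $X'=M(\tau)X$ and $M$ is continuous with a limit $M_\infty$ as $\tau\to\infty$, then for each nonzero solution $\tau^{-1}\log|X|$ converges to the real part of an eigenvalue of $M_\infty$.

\begin{lemma}\label{growth}
If $(\psi,h)$ solves \eqref{mode} and $\int_1^\infty\mu(\psi'^2+h'^2)\,d\rho<\infty$, then $|\psi|+|\psi'|+|h|+|j|\le e^{o(\rho)}$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{infty}, the vector $(\psi,\psi',h,j/\rho)$ solves a system whose limiting matrix has the eigenvalues $0$ and $k$. The hypothesis gives $\psi',j/\rho\in L^2(\mu\,d\rho)$ near infinity, and by integration $|\psi|+|h|\le e^{(k/2+o(1))\rho}$. This excludes the exponent $k$.
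\end{proof}

Consequently $\omega$, multiplied by any quadratic expression in these quantities with polynomially bounded coefficients, vanishes at infinity. We use this without further comment.

\begin{lemma}\label{radial}
In the setting of Theorem \ref{thm1}, the mode $l=0$ has $\psi'=h=0$.
\end{lemma}

\begin{proof}
The quantity $\mu j/\rho$ is constant and vanishes at infinity, so $j=0$. With $\Pi=\mu\psi'$, system \eqref{mode} becomes
\[
\dot\Pi=\kappa\omega Qh,\qquad\dot h=-(\gamma-1)s\Pi/\omega.
\]
The functions $\Pi_0=\omega(r-B)>0$ and $h_0=\frac r\alpha(1-\frac1f)-s$ satisfy, by \eqref{alg}, \eqref{flow} and \eqref{two},
\[
\dot\Pi_0=\omega Qh_0,\qquad \dot h_0=-(\gamma-1)s\Pi_0/\omega-rs/f.
\]
Hence we have the Picone identity
\[
\ddt\Big(\kappa\Pi h-\frac{\Pi^2h_0}{\Pi_0}\Big)=\omega Q\Big(\kappa h-\frac{\Pi h_0}{\Pi_0}\Big)^2+(1-\kappa)(\gamma-1)\frac{s\Pi^2}\omega+\frac{rs\Pi^2}{f\Pi_0}.
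\]
At the origin $\Pi=o(\rho^{n-1})$, because $\psi$ is $C^1$. At infinity $|\Pi|\le\int_\rho^\infty\alpha f\mu|h|\,d\rho\le mfe^{o(\rho)}$, while $\Pi_0\ge(r-\sup B)\omega$. So the differentiated function vanishes at both ends. It follows that $\Pi=0$, and then $h=0$.
\end{proof}

For the other modes we set $\Lambda'=\Lambda-(n-1)$ and
\[
\phi=\frac\psi{\rho g},\qquad\eta=\Big(\frac\psi g\Big)',\qquad z=h+s\phi.
\]
The translation mode $(\psi,h)=(g,-g^{\gamma-1})$ solves \eqref{mode} with $\Lambda'=0$ and $\kappa=1$. Up to a factor it is characterized by $\eta=z=0$. Using this solution, we rewrite \eqref{mode} as
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\dot\phi=\eta-\phi,\\
\dot\eta=(s+2B-n-1)\eta+\Lambda'\phi+Qz-(1-\kappa)Qh,\\
\dot z=j-(\gamma-2)s\eta,\\
\dot j=\Lambda z+(s+2-n)j.
\end{array}\right.
\end{equation}
We also need
\[
\xi=\eta-\beta z,\qquad D=s\eta+(1-B)z=s\xi+z,\qquad N=j-D.
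\]
From \eqref{sys} and \eqref{flow} we find
\begin{align}
\dot N&=(s+B-n+1)N+\Lambda'h+(1-\kappa)sQh,\label{N}\\
\frac1\omega\ddt(\omega\phi N)&=\eta N+\Lambda'\phi h+(1-\kappa)sQ\phi h.\label{phiN}
\end{align}

In the setting of Theorem \ref{thm1} and for $l\ge1$, we have $\psi=O(\rho)$, $\psi'=O(1)$ and $h\to0$ at the origin. Thus $z\to0$ and $\dot z=j+o(1)$. By the mean value theorem,
\begin{equation}\label{origin}
\phi,\eta=O(1/\rho),\qquad z\to0,\qquad\text{and } j,N\to0\text{ along a sequence }\rho_i\to0.
\end{equation}

\subsection{The Case $\gamma\le3$ and the First Mode}

\begin{lemma}\label{low}
In the setting of Theorem \ref{thm1}, assume either that $\gamma\le3$ and $l\ge1$, or that $\gamma>3$ and $l=1$. Then the mode vanishes, unless $\kappa=l=1$. In that case it is a multiple of the translation mode.
\end{lemma}

\begin{proof}
\textbf{Case 1: $\gamma\le3$.} System \eqref{sys} gives
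\[
\frac1\omega\ddt(\omega\eta z)=(B-1)\eta z+\Lambda'\phi z+Qz^2-(1-\kappa)Qhz+\eta j-(\gamma-2)s\eta^2.
\]
Subtracting \eqref{phiN} and using $h=z-s\phi$, we obtain
\begin{equation}\label{idII}
\frac1\omega\ddt\big[\omega(\eta z-\phi N)\big]=\Lambda's\phi^2+(3-\gamma)s\eta^2+\kappa Qz^2+(1-\kappa)Qs^2\phi^2.
\end{equation}
By \eqref{origin} and Lemma \ref{growth}, the boundary terms vanish. Hence $z=0$, and also $\phi=0$ unless $\Lambda'=0$ and $\kappa=1$. In the remaining case the second equation of \eqref{sys} says that $\mu g^2\eta$ is constant. It vanishes at infinity, so $\eta=0$.

\textbf{Case 2: $\gamma>3$ and $l=1$.} Let $\Xi=(j-z)/s=\xi+N/s$ and $U=j-(n-1)\Xi$. The last two equations of \eqref{sys} give
\[
\dot j=j+sU,\qquad\dot\Xi=\big(1+(\gamma-2)\beta\big)j-(n+1-B)\Xi-(\gamma-2)\frac Ns.
\]
Therefore, with $\Theta=3-B-(n-1)(\gamma-2)\beta$,
\[
\frac1\omega\ddt(\omega jU)=sU^2+\Theta j^2+(n-1)(\gamma-2)\frac{jN}s.
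\]
Lemma \ref{bounds} shows that $\Theta>2-r>0$. Next, \eqref{N} and \eqref{sys} give
\begin{equation}\label{N1}
\ddt\frac{\omega N}\rho=(1-\kappa)\frac{\omega sQh}\rho,\qquad\ddt\frac{\rho h}s=\frac\rho s\big((\gamma-1)N-(\gamma-2)j\big).
\end{equation}
When these formulas are combined, the terms in $jN$ cancel:
\[
\frac1\omega\ddt\Big[\omega\Big(\frac{hN}s+\frac{jU}{n-1}\Big)\Big]=(1-\kappa)Qh^2+(\gamma-1)\frac{N^2}s+\frac{sU^2+\Theta j^2}{n-1}.
\]
Integrating the first formula of \eqref{N1} from the origin shows that $N=O(s)$ there. Hence $\Xi=O(1/\rho)$, and the boundary term vanishes along $\rho_i$. We conclude that $j=U=N=0$, which gives $z=\eta=0$. If $\kappa<1$, then also $h=0$, and so $\phi=0$.
\end{proof}

\subsection{Higher Modes for $\gamma>3$}

In this subsection $\gamma>3$, and $\Lambda\ge2n$ is a real number. We begin with an identity whose indefinite terms all involve $z$ or $j$.

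\begin{lemma}\label{obata}
Let $(\psi,h)$ solve \eqref{mode} with $\kappa=1$. Set
\[
\Sigma=\Lambda'\phi^2+2\Lambda'\phi\xi-(n-1)\xi^2,\qquad\mathcal V=\omega(W\Sigma+\xi D-\phi N),
\]
and put $T=\xi-\frac{\Lambda'}{n-1}\phi$ and $P=(1+\gamma\beta)D-\beta j$. Then
\begin{equation}\label{idI}
\begin{split}
\frac{\dot{\mathcal V}}\omega={}&\frac{n-2}{n-1}W\Lambda\Lambda'\phi^2+n(n-1)W\Big(T-\frac Pn\Big)^2+\frac{KP^2}{1+\gamma\beta}\\
&+2W\Lambda\eta(\eta-\beta z)-\frac{\beta^2j^2}{1+\gamma\beta}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{sys} and the formula for $\dot\beta$ in \eqref{flow},
\[
\dot\xi=P-n\xi-\eta+\Lambda'\phi=P-(n-1)T-\xi-\eta.
\]
Since $\dot\Sigma=2\Lambda'(\phi+\xi)(\eta-\phi)-2(n-1)T\dot\xi$, expansion gives
\begin{equation}\label{Sigma}
\dot\Sigma+n\Sigma=\frac{n-2}{n-1}\Lambda\Lambda'\phi^2+2\Lambda\eta\xi+n(n-1)T^2-2(n-1)TP.
\end{equation}
Next we use $D=s\xi+z$ and $BD=s(\eta-(1-B)\xi)$ to compute
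\begin{align*}
\frac1\omega\ddt(\omega\xi D)&=\dot\xi(D+s\xi)+\dot s\xi^2+\xi\dot z+(n-B-s)\xi D\\
&=(1+\gamma\beta)D^2-2\beta Dj+\eta N+\Lambda'\phi(z+2s\xi)-(n-1)s\xi^2.
\end{align*}
Subtracting \eqref{phiN} yields
\begin{equation}\label{xiD}
\frac1\omega\ddt\big[\omega(\xi D-\phi N)\big]=\frac{P^2-\beta^2j^2}{1+\gamma\beta}+s\Sigma.
\end{equation}
By \eqref{W}, $\omega^{-1}\ddt(\omega W\Sigma)=W(\dot\Sigma+n\Sigma)-s\Sigma$. Add this to \eqref{xiD}, insert \eqref{Sigma} and complete the square in $T$.
\end{proof}

The first line of \eqref{idI} is nonnegative by Lemma \ref{bounds}. We control the second line with the Fokker--Planck equation. Let $\mathcal H$ be the Hilbert space of functions on $(0,\infty)$ with $\int_0^\infty\mu(\varphi'^2+\varphi^2/\rho^2)\,d\rho<\infty$. By cutting off, $C_c^\infty(0,\infty)$ is dense in $\mathcal H$.

\begin{lemma}\label{high}
For $\kappa=1$, system \eqref{mode} has no nonzero solution in $\mathcal H\times\mathcal H$.
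\end{lemma}

\begin{proof}
\textbf{Step 1: a Hardy identity for the current.} Put $X=s-n+2$ and
\[
\mathcal U=\omega\Big(zj+\frac X{2\Lambda}j^2\Big).
\]
Write $\hat\eta=(\gamma-2)\eta$ and $Y=X+2-B$. The last two equations of \eqref{sys} give
\[
\frac{\dot{\mathcal U}}\omega=j^2+\Lambda z^2-s\hat\eta j+Yzj+\frac{\dot s+XY}{2\Lambda}j^2.
\]
With $J=j/(2\Lambda)$ and $Z=z+YJ$, this becomes
\begin{equation}\label{hardy}
\frac{\dot{\mathcal U}}{\Lambda\omega}=Z^2-2s\hat\eta J+\big(4\Lambda+2\dot s+X^2-(2-B)^2\big)J^2.
\end{equation}

\textbf{Step 2: positivity.} Let $a=\frac1{n-1}$, $\hat\beta=(\gamma-2)\beta$ and $\theta=W\hat\beta$. By Lemma \ref{bounds},
\[
0<\theta<aW<a,\qquad 0<2-B<2,\qquad\dot s>0,\qquad\frac{\hat\beta^2}{1+\gamma\beta}\le\frac{a^2}{1+a}=\frac an.
\]
Also $4\Lambda(1-\frac1n)-4\ge8n-12$. So \eqref{idI} and \eqref{hardy} give
\begin{equation}\label{form}
\begin{split}
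\frac1{\Lambda\omega}\ddt\big[(\gamma-2)^2\mathcal V+a\,\mathcal U\big]\ge{}&2W\hat\eta^2-2\theta\hat\eta Z+aZ^2\\
&-2(as-\theta Y)\hat\eta J+a(X^2+8n-12)J^2.
\end{split}
\end{equation}
We claim that the right side is positive definite in $(\hat\eta,Z,J)$. Minimize it over $Z$ and $J$. Then apply the Cauchy--Schwarz inequality to
\[
as-\theta Y=(a-\theta)X+a(n-2)-\theta(2-B).
\]
The remaining coefficient of $\hat\eta^2$ is at least
\[
E=2W-\frac1a\Big[\theta^2+(a-\theta)^2+\frac{\big(a(n-2)-\theta(2-B)\big)^2}{8n-12}\Big].
\]
If $n\ge3$, then $\theta^2+(a-\theta)^2\le a^2$ and $|a(n-2)-\theta(2-B)|\le1$. Hence
\[
E\ge2W-\frac1{n-1}-\frac{n-1}{8n-12}\ge2W-\frac23>0.
\]
If $n=2$, then $E\ge2W-1+2\theta-3\theta^2$ with $0<\theta<W$. This concave function of $\theta$ equals $2W-1$ at $\theta=0$ and $(3W-1)(1-W)$ at $\theta=W$. Both values are positive because $\frac12<W<1$. The claim follows.

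\textbf{Step 3: boundary terms.} At infinity $\mathcal V$ and $\mathcal U$ vanish by Lemma \ref{growth}. Near the origin, write \eqref{mode} as
\begin{gather*}
\ddot\psi=\Lambda\psi+(s+2-n)\dot\psi+\alpha\rho^2fh,\\
\dot h=j-(\gamma-1)g^{\gamma-2}\dot\psi,\qquad\dot j=\Lambda(h+g^{\gamma-2}\psi)+(s+2-n)j.
\end{gather*}
As $t\to-\infty$, the matrix of this system for $(\psi,\dot\psi,h,j)$ converges. The eigenvalues of the limit are the roots of $\lambda(\lambda+n-2)=\Lambda$. One root is at least $2$ and the other is at most $-n$. Membership in $\mathcal H$ excludes the second, so Perron's theorem gives $(\psi,\dot\psi,h,j)=O(\rho^{3/2})$. Thus $\mathcal V$ and $\mathcal U$ are $O(\rho^{n-1})$ at the origin.

Integrating \eqref{form} now gives $\eta=z=j=0$. The second equation of \eqref{sys} reduces to $\Lambda'\phi=0$, and so $\psi=h=0$.
\end{proof}

To include $\kappa<1$ we deform $\Lambda$.

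\begin{lemma}\label{homot}
For $0<\kappa\le1$, system \eqref{mode} has no nonzero solution in $\mathcal H\times\mathcal H$.
\end{lemma}

\begin{proof}
On $\mathcal H$ consider the forms
\begin{align*}
a_\Lambda(\varphi,\tilde\varphi)&=\int_0^\infty\mu\Big(\varphi'\tilde\varphi'+\frac\Lambda{\rho^2}\varphi\tilde\varphi\Big)d\rho,\\
b_\Lambda(\varphi,\tilde\varphi)&=\int_0^\infty\mu g^{\gamma-2}\Big((\gamma-1)\varphi'\tilde\varphi'+\frac\Lambda{\rho^2}\varphi\tilde\varphi\Big)d\rho.
\end{align*}
Since $g$ is bounded, $0\le b_\Lambda\le Ca_\Lambda$ as quadratic forms, uniformly in $\Lambda$. Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\alpha f\mu\,d\rho)$. The space $\mathcal H$ embeds compactly in it, because $\rho^2f$ vanishes at both ends.

For $h$ in this $L^2$ space, define $\psi_h\in\mathcal H$ by $a_\Lambda(\psi_h,\varphi)=-\langle h,\varphi\rangle$ for all $\varphi\in\mathcal H$. The formula $\langle\mathcal K_\Lambda h,\tilde h\rangle=b_\Lambda(\psi_h,\psi_{\tilde h})$ defines a compact, self-adjoint, nonnegative operator. It depends continuously on $\Lambda$ in norm, and $\|\mathcal K_\Lambda\|\le C\sup(\rho^2f)/\Lambda$.

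Moreover, $\mathcal K_\Lambda h$ is the element of $\mathcal H$ satisfying $a_\Lambda(\mathcal K_\Lambda h,\varphi)=-b_\Lambda(\psi_h,\varphi)$ for all $\varphi$; to see this, take $\varphi=\psi_{\tilde h}$. So solutions of \eqref{mode} in $\mathcal H\times\mathcal H$ are exactly the pairs $(\kappa\psi_h,h)$ with $h=\kappa\mathcal K_\Lambda h$.

By Lemma \ref{high}, $\|\mathcal K_\Lambda\|\ne1$ for all $\Lambda\ge2n$. The norm is continuous and tends to zero as $\Lambda\to\infty$. It is therefore always less than $1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:}
Expand $\psi$ and $h$ in spherical harmonics. Lemma \ref{radial} treats $l=0$. Lemma \ref{low} treats $l=1$, and all $l\ge2$ if $\gamma\le3$. If $\gamma>3$ and $l\ge2$, then $\Lambda\ge2n$. The finiteness of $\int m_*(|\nabla\psi|^2+|\nabla h|^2)$ puts the coefficients in $\mathcal H$, so they vanish by Lemma \ref{homot}. Only constants in $\psi$, and translations when $\kappa=1$, remain. \qed

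\section{Local Optimality and Local Uniqueness}\label{s4}

In this section $\gamma\ge2$, so that $H\in C^2$ and $A$ is bounded. We restore the notation $m_*$ and keep $f=m_*^\alpha$. Since $m_*'/m_*\to-k<0$, the measure $m_*dx$ satisfies a Poincar\'e inequality \cite{BBCG}. Thus $\mathcal L$ has a spectral gap in $L^2(m_*)$. We write $H^1(m_*)$ for the weighted Sobolev space, in which $C_c^\infty$ is dense.

\subsection{Spectral Gap and Compactness}

Let $\mathcal X=\{h\in L^2(\alpha fm_*):\int fm_*h=0\}$. For $h\in\mathcal X$, let $\psi_h\in H^1(m_*)$ be the solution of $\mathcal L\psi_h=\alpha fh$ with mean zero.

\begin{lemma}\label{gap}
There is $\nu\in(0,1)$ such that
\[
\int m_*A\nabla\psi_h\cdot\nabla\psi_h\le\nu\,\alpha\int fm_*h^2\qquad\text{whenever }h\in\mathcal X\text{ and }\int m_*h\nabla f=0.
\]
\end{lemma}

\begin{proof}
Since $f\to0$ at infinity, $H^1(m_*)$ embeds compactly in $L^2(fm_*)$. So the left side is the quadratic form of a compact, self-adjoint, nonnegative operator on $\mathcal X$. As in Lemma \ref{homot}, an eigenfunction $h$ with eigenvalue $1/\kappa$ lies in $H^1(m_*)$, and $(\kappa\psi_h,h)$ solves \eqref{lin}. Interior $L^p$ estimates, applied alternately to the two equations, give $\psi_h\in C^1$ and $h\in C$.

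By Theorem \ref{thm1}, every eigenfunction with eigenvalue at least $1$ is a combination of the functions $\partial_i\log m_*$. The condition $\int m_*h\nabla f=0$ is orthogonality to these functions.
\end{proof}

Let $(m,w)$ be admissible, and let $\varphi\in C^1$ have bounded gradient and bounded Laplacian. Mollifying and cutting off gives $\int m\Delta\varphi=-\int w\cdot\nabla\varphi$. By Young's inequality,
\begin{equation}\label{young}
I(m,w)\ge\int m\big(\Delta\varphi-H(\nabla\varphi)\big),
\end{equation}
with equality exactly when $w=-m\nabla H(\nabla\varphi)$. Define
\[
\mathcal D(m,w)=I(m,w)-\int m(f-1),\qquad R_H(p,q)=H(p+q)-H(p)-\nabla H(p)\cdot q.
\]
Taking $\varphi=u_*+\psi$ in \eqref{young}, we get
\begin{equation}\label{dual}
\mathcal D(m,w)\ge\int m\big(\mathcal L\psi-R_H(\nabla u_*,\nabla\psi)\big).
\end{equation}
In particular $\mathcal D\ge0$, and $\mathcal D(m_*,\nabla m_*)=0$. Put
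\[
[\zeta]=\sup\Big\{\int m_*\zeta\varphi:\ \|\varphi\|_{H^1(m_*)}\le1\Big\}.
\]
The next estimate replaces the coercivity in $H^1$ that $I$ lacks when $r<2$.

\begin{lemma}\label{crude}
There are $\delta_0,C>0$ such that, if $(m,w)$ is admissible, $\int m\le2\int m_*$ and $\|\zeta\|_{L^\infty}\le\delta_0$, then
\[
\int(m-m_*)\zeta\le\mathcal D(m,w)+C\Big([\zeta]^2+\int_{|x|<1}(m-m_*)^2\Big).
\]
\end{lemma}

\begin{proof}
Assume first that $\int m_*\zeta=0$. By the Harnack inequality and interior gradient estimates, there is $C_1$ with the following property: every positive entire solution of $\mathcal LV+qV=0$ with $|q|\le2$ satisfies $|\nabla V|\le C_1V$. Enlarge $C_1$ so that $R_H(\nabla u_*,p)\le C_1|p|^2$ for $|p|\le1$.

For small $\delta_0$, the spectral gap shows that the top of the spectrum of $\mathcal L+C_1\zeta$ is an eigenvalue $C_1\lambda$ with a positive eigenfunction $V$, and $|\lambda|\le\delta_0$. In the Rayleigh quotient, split each test function $\varphi$ of norm one in $L^2(m_*)$ into its mean and the remainder. The Poincar\'e inequality gives
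\[
\int m_*\big(C_1\zeta\varphi^2-|\nabla\varphi|^2\big)\le C[\zeta]\,\|\nabla\varphi\|_{L^2(m_*)}-\tfrac12\|\nabla\varphi\|^2_{L^2(m_*)}\le C[\zeta]^2.
\]
Hence $\lambda\le C[\zeta]^2$.

The function $\psi=-C_1^{-1}\log V$ satisfies $|\nabla\psi|\le1$ and $\mathcal L\psi-C_1|\nabla\psi|^2=\zeta-\lambda$. So \eqref{dual} gives $\int m\zeta\le\mathcal D(m,w)+\lambda\int m$, which is the desired bound.

For general $\zeta$, fix a smooth $\chi$ supported in the unit ball with $\int m_*\chi=1$. Apply the bound to $\zeta-\chi\int m_*\zeta$, after reducing $\delta_0$, and use $|\int m_*\zeta|\le C[\zeta]$.
\end{proof}

\begin{lemma}\label{compact}
Let $(m_i,w_i)$ be admissible, with $\|m_i-m_*\|\to0$ and $\varepsilon_i^2:={\rm d}(m_i,m_*)>0$. Assume that
\begin{equation}\label{hyp}
\mathcal D(m_i,w_i)=O(\varepsilon_i^2),\qquad\int(m_i-m_*)f=O(\varepsilon_i^2),\qquad\int(m_i-m_*)\nabla f=0.
\end{equation}
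Set $h_i=\frac{m_i-m_*}{\varepsilon_im_*}$ and $e_i=(m_i^\alpha-f)(m_i-m_*)$. Along a subsequence, $h_i\to h$ in $L^2_{\rm loc}$,
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_{i\to\infty}\frac1{\varepsilon_i^2}\int_{|x|>R}e_i=0,\qquad\alpha\int fm_*h^2=1,
\end{equation}
and
\begin{equation}\label{lower}
\liminf_{i\to\infty}\frac{\mathcal D(m_i,w_i)}{\varepsilon_i^2}\ge\sup_{\psi\in C_c^\infty}\int m_*\Big(h\mathcal L\psi-\frac12A\nabla\psi\cdot\nabla\psi\Big)\ge\frac1{2\nu}.
\end{equation}
\end{lemma}

\begin{proof}
On each ball, $e_i=(1+o(1))\varepsilon_i^2\alpha fm_*h_i^2$ uniformly. So $h_i\rightharpoonup h$ in $L^2_{\rm loc}$ along a subsequence. For large $i$, Lemma \ref{crude} gives
\begin{equation}\label{key}
\int(m_i-m_*)\zeta\le C\big(\varepsilon_i^2+[\zeta]^2\big)\qquad\text{whenever }\|\zeta\|_{L^\infty}\le\delta_0.
\end{equation}
We use this with three choices of $\zeta$. Each tends to zero uniformly as $i\to\infty$, for fixed $\tau>0$ and $R$.

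First take $\zeta=\tau(m_i^\alpha-f)1_{\{|x|>R\}}$. Since $m_*(m_i^\alpha-f)^2\le C\max(m_i,m_*)^\alpha e_i$, we obtain
\[
\limsup_{i\to\infty}\frac1{\varepsilon_i^2}\int_{|x|>R}e_i\le C\big(\tau^{-1}+\tau f(R)\big).
\]
The choice $\tau=f(R)^{-1/2}$ proves the first part of \eqref{tail}.

Next take $\zeta=\tau\varepsilon_i(h_i-\tilde h)1_{\{|x|<R\}}$ with $\tilde h$ bounded. By Rellich's theorem, $[\,\cdot\,]$ is continuous under weak $L^2$ convergence of functions supported in a fixed ball. Hence
\[
\limsup_{i\to\infty}\int_{|x|<R}m_*h_i^2-\int_{|x|<R}m_*h\tilde h\le C\Big(\tau^{-1}+\tau\big[(h-\tilde h)1_{\{|x|<R\}}\big]^2\Big).
\]
Let $\tilde h\to h$ in $L^2$ on the ball, and then $\tau\to\infty$. We find that $h_i\to h$ strongly in $L^2_{\rm loc}$. The second part of \eqref{tail} follows.

Finally take $\zeta=\tau\varepsilon_i\tilde h$, with $\tilde h$ bounded and compactly supported. Passing to the limit and optimizing in $\tau$ gives $\int m_*h\tilde h\le C[\tilde h]$. By duality, $h\in H^1(m_*)$.

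Distinguishing $m_i\le2m_*$ from $m_i>2m_*$ shows that $f|m_i-m_*|\le C(\sqrt{fm_*e_i}+e_i)$. Also $|\nabla f|\le Cf$. We may therefore divide the last two conditions in \eqref{hyp} by $\varepsilon_i$ and pass to the limit. This gives $h\in\mathcal X$ and $\int m_*h\nabla f=0$.

The first inequality in \eqref{lower} follows from \eqref{dual} with $\varepsilon_i\psi$ in place of $\psi$, since $\int m_*\mathcal L\psi=0$. For the second, write $\int m_*h\mathcal L\psi=-\int m_*\nabla h\cdot\nabla\psi$ and let $\psi\to\psi_h/\nu$ in $H^1(m_*)$. By Lemma \ref{gap} and \eqref{tail}, the limit is at least $\frac1\nu-\frac1{2\nu}$.
\end{proof}

\subsection{Proofs of the Nonlinear Results}

The last condition in \eqref{hyp} can always be arranged by translation. Indeed, suppose $\|m_i-m_*\|\to0$, and let $y_i$ maximize $y\mapsto\int m_i(x+y)f(x)\,dx$. By H\"older's inequality, the corresponding function for $m_*$ has its only maximum at $0$. So $y_i\to0$, the translates $m_i(\cdot+y_i)$ still converge to $m_*$, and they are orthogonal to $\nabla f$. We call such translates \emph{centered}.

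\medskip
\noindent\textbf{Proof of Theorem \ref{thm2}:}
Let $I_*=I(m_*,\nabla m_*)$ and suppose that \eqref{stab} fails. Then there are centered pairs with $\|m_i-m_*\|\to0$, with both integral constraints, and with
\[
I(m_i,w_i)-I_*<\varepsilon_i^2/i,\qquad\varepsilon_i^2={\rm d}(m_i,m_*).
\]
Here $\varepsilon_i>0$, because $\mathcal D\ge0$. Put
\[
\mathcal F_i=\int\Big(\frac{m_i^{1+\alpha}-m_*^{1+\alpha}}{1+\alpha}-f(m_i-m_*)\Big).
\]
By convexity, the integrand lies between $0$ and $e_i$. The constraints give
\[
\int f(m_i-m_*)=-\mathcal F_i,\qquad I(m_i,w_i)-I_*=\mathcal D(m_i,w_i)-\mathcal F_i.
\]
So Lemma \ref{compact} applies. By \eqref{tail} and Taylor's formula on balls, $\mathcal F_i/\varepsilon_i^2\to\frac12$. Then \eqref{lower} yields $\frac1{2\nu}-\frac12\le0$, which contradicts $\nu<1$. This proves \eqref{stab}.

The quotient $G_\alpha$ is invariant under $(m,w)\mapsto(a\,m(bx),ab\,w(bx))$. If $\|m-m_*\|$ is small, suitable $a$ and $b$ close to $1$ enforce the two constraints and keep $m$ close to $m_*$. After reducing $\varepsilon_0$, \eqref{locGN} thus follows from \eqref{stab}. In the case of equality, the rescaled and translated density is $m_*$, and $\mathcal D=0$. The equality case of \eqref{young} then identifies $w$. \qed

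\medskip
\noindent\textbf{Proof of Theorem \ref{thm3}:}
Let $(u_i,m_i)$ be centered solutions with $\|m_i-m_*\|\to0$, and set $w_i=-m_i\nabla H(\nabla u_i)$. Solutions of the Hamilton--Jacobi equation with uniformly bounded right-hand sides have uniformly bounded gradients \cite[Theorem 2.5]{CC}. So $\Delta u_i$ is also uniformly bounded, and the $\nabla u_i$ are locally equicontinuous.

The equality case of \eqref{young} gives $\mathcal D_i:=\mathcal D(m_i,w_i)=\int m_i(m_i^\alpha-f)$. Subtracting the two Hamilton--Jacobi equations and integrating against $m_*$ gives
\[
\mathcal D_i':=\int m_*(f-m_i^\alpha)=\int m_*R_H(\nabla u_*,\nabla u_i-\nabla u_*)\ge0.
\]
We arrive at the Lasry--Lions identity
\begin{equation}\label{LLid}
\mathcal D_i+\mathcal D_i'={\rm d}(m_i,m_*)=\varepsilon_i^2.
\end{equation}
In particular $\mathcal D_i'\to0$, so $\nabla u_i\to\nabla u_*$ locally uniformly.

Suppose that $\varepsilon_i>0$ along a subsequence. The elementary bound
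\[
|m_*(m_i^\alpha-f)-\alpha f(m_i-m_*)|\le Ce_i
\]
and \eqref{LLid} verify \eqref{hyp}. Hence Lemma \ref{compact} gives $\liminf\mathcal D_i/\varepsilon_i^2\ge\frac1{2\nu}$.

Now let $\mathcal L_i=\Delta-\nabla H(\nabla u_i)\cdot\nabla$ and $\psi\in C_c^\infty$. Apply \eqref{young} to $(m_*,\nabla m_*)$ with $\varphi=u_i-\varepsilon_i\psi$. Since $\int m_i\mathcal L_i\psi=0$, we obtain
\[
\frac{\mathcal D_i'}{\varepsilon_i^2}\ge\int m_*h_i\mathcal L_i\psi-\frac1{\varepsilon_i^2}\int m_*R_H(\nabla u_i,-\varepsilon_i\nabla\psi).
\]
The right side converges to the integral in \eqref{lower}. So $\liminf\mathcal D_i'/\varepsilon_i^2\ge\frac1{2\nu}$ as well, and \eqref{LLid} gives $1\ge1/\nu$. This is a contradiction.

Therefore $m_i=m_*$ for large $i$. Then $\mathcal D_i'=0$, so $\nabla u_i=\nabla u_*$. \qed

\section{Discussion}

We have shown that the soliton of \eqref{mfg} is nondegenerate for every power Hamiltonian and every Sobolev subcritical power coupling. For $r\le2$ it is also a strict local optimizer and an isolated equilibrium, up to the symmetries. A symmetry-breaking ground state in this range would therefore have to lie at a positive distance from the soliton. In particular, any such profile in the blow-up theorem of \cite{CKWZ} cannot be a small deformation of the radial one.

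We have not proved global symmetry, nor the equality $M^*=\int m_*$ at $\alpha=r/n$. The obstacle in our method is the Hardy identity \eqref{hardy}. Its flux contains $\Lambda^{-1}$, that is, the inverse Laplacian on spheres, and it uses the radial symmetry of the weight. A version of this estimate for the current $\nabla m+m\nabla H(\nabla u)$ of an arbitrary equilibrium would be a first step toward the global question. Another natural problem is to use Theorem \ref{thm1} in a Lyapunov--Schmidt construction of concentrating equilibria for non-quadratic Hamiltonians.

\end{document}
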